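\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator*{\EX}{EX}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hE}{\widehat{E}}
\begin{document}

\title{The Simulation of Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2004 Aaronson gave a protocol that brings two Bayesians with a common prior to approximate agreement, and that bounded agents can imitate well enough to fool any referee. The cost of the imitation does not depend on how much the agents know. His proof is a long large-deviation analysis of rare messages and bad samples. We give a one-page proof for the same simulation procedure, using only the triangle inequality and the variance of an average. It also lowers the main exponent in the running time from $1/\varepsilon^{6}$ to $1/\varepsilon^{4}$, as he conjectured was possible. One detail of the original statement, concerning how messages are rounded, turns out to be false. We give a counterexample, and prove the theorem under either of two repairs.
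\end{abstract}

\section{Introduction}

Alice and Bob start with the same prior, see different evidence, and then take turns announcing what they expect some quantity in $[0,1]$ to be. By the work of Aumann \cite{aumann} and of Geanakoplos and Polemarchakis \cite{gp}, they eventually agree. Aaronson \cite{aaronson} showed that they agree soon: about $1/(\delta\varepsilon^{2})$ messages bring them within $\varepsilon$ of each other with probability $1-\delta$. But can they work out what to say? Each announcement is an average over exponentially many states, weighted by what the other agent would have said in each of them.

The main result of \cite{aaronson} is that they can, provided a little noise is added to the messages. Alice samples some things Bob might know. For each of those, she samples some things Bob might think she knows, and so on. She then applies Bayes' rule to the resulting tree, and Bob does the same with a tree of his own. If the trees are wide enough, then a referee who sees both agents' evidence and their whole conversation cannot tell them from true Bayesians.

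Why should this be hard to prove? Bayes' rule divides by the likelihood of the messages received, and a small likelihood magnifies every error in the samples. Aaronson therefore bounds the probability of an unlikely message, then of an unlikely sequence of messages, then of a node whose children have small total weight. He integrates these tail bounds against the sampling errors and propagates the result up the tree. Eight auxiliary statements are needed before the theorem.

Our approach is to weight each error by the probability that true Bayesians would hold the conversation in which it occurs. That probability contains the denominator of Bayes' rule as a factor, so the division disappears. What remains of Alice's error is an ordinary sampling error, plus \emph{Bob's} weighted error on the earlier messages. Thus a single number measures the error of the whole simulation, and it obeys a linear recurrence. The same number bounds the referee's advantage.

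The model, the protocol and the sampling trees are all Aaronson's, and the identity we use to compare two ratios appears in his Corollary 12. Cancelling a Bayes denominator by averaging over the observation is known in filtering theory, where McDonald and Y\"{u}ksel \cite[Section 3]{my} use it to bound the effect of one update on a mistaken prior. Factoring the probability of a transcript into Alice's part and Bob's is standard in communication complexity \cite{bjks}. Our contribution is the error measure that combines these ideas, and its recurrence.

We know of no earlier simplification of Aaronson's analysis. Nayebi \cite{nayebi} carries the sampling trees over to many agents and tasks, with bounds of the original shape. Collina, Goel, Gupta and Roth \cite{cggr} obtain efficient agreement by relaxing Bayesian rationality to calibration, and Bedaywi, Emmons, Haghtalab and Russell \cite{behr} find short, useful protocols for explicitly given games. These last two goals differ from that of fooling a referee.

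\subsection{Summary of Results}

Suppose the agents exchange $R$ messages, each rounded to $b$ binary places and blurred by noise of width $\sigma\approx\varepsilon/50$. (Our $\sigma$ is the $\epsilon$ of \cite{aaronson}, and we follow the numbering of its arXiv version.) Aaronson's Theorem 20 asserts that trees of branching factor
\[
K=O\bigl((11/\sigma)^{R^{2}}/\zeta^{2}\bigr)
\]
hold every referee's bias to at most $\zeta$. Our Theorem \ref{main} shows that $K=\lceil 4(7/\sigma)^{2R}/\zeta^{2}\rceil$ is enough. In the exponent of the running time, this replaces $1/(\delta^{3}\varepsilon^{6})$ by $1/(\delta^{2}\varepsilon^{4})$, the first of two improvements conjectured in \cite[Section 4.3]{aaronson}.

One correction is unavoidable. Aaronson rounds to the nearest grid point, and takes $b=\lceil\log_{2}(R/(\zeta\sigma))\rceil+2$. His Proposition 17 then treats the message probabilities as Lipschitz in the sender's expectation, although rounding makes them jump. We prove the theorem both for his rounding rule with a larger $b$, and for his $b$ with unbiased random rounding. One cannot keep both the rule and the value of $b$: Proposition \ref{counter} shows that the statement then fails for every simulation procedure.

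Section \ref{PRELIM} fixes the model. Sections \ref{SMOOTH} and \ref{SIM} describe the protocol and its simulation, and Section \ref{ANALYSIS} contains the new proof. The counterexample, which the proof does not use, is in Section \ref{ROUND}. Section \ref{OPEN} lists open problems.

\section{Preliminaries}\label{PRELIM}

A state of the world is a pair $(x,y)$ of $n$-bit strings, drawn from a common prior $\D$. Alice sees $x$, Bob sees $y$, and both care about a quantity $f(x,y)\in[0,1]$. They send messages $m_{1},m_{2},\ldots$ in turn, Alice first. Write $M_{t}=(m_{1},\ldots,m_{t})$, and let
\[
E_{A,t}=\EX[f\mid x,M_{t}],\qquad E_{B,t}=\EX[f\mid y,M_{t}].
\]
The agents \emph{$(\varepsilon,\delta)$-agree} at step $t$ if $\Pr[|E_{A,t}-E_{B,t}|>\varepsilon]\leq\delta$. Throughout, $\varepsilon,\delta,\zeta\in(0,1)$.

A bounded agent has access to $f$ and $\D$ only through subroutines. In one call it can evaluate $f$ at a given state, sample from $\D(\cdot\mid x')$ for a given input $x'$ of Alice, or sample from $\D(\cdot\mid y')$ for a given input $y'$ of Bob. It cannot sample conditioned on messages, and the agents share no randomness.

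A \emph{referee} is any Boolean function $\Phi(x,y,M_{R})$. Its \emph{bias} is
\[
\Bigl|\Pr_{\mathcal{B}}[\Phi=1]-\Pr_{\mathcal{W}}[\Phi=1]\Bigr|,
\]
where $(x,y)$ is drawn from $\D$, and the messages come from true Bayesians under $\mathcal{B}$ and from the bounded agents under $\mathcal{W}$.

\subsection{Miscellany}

We need two elementary facts. First, an average of $K$ independent samples of a $[0,c]$ random variable has variance at most $c^{2}/(4K)$. So its expected distance from its mean is at most $c/(2\sqrt{K})$. Second, nonnegative numbers satisfy
\begin{equation}
\alpha\beta-\ha\hb\;\leq\;\alpha\beta-\min\{\alpha,\ha\}\min\{\beta,\hb\}\;\leq\;|\ha-\alpha|\,\beta+\alpha\,|\hb-\beta|. \label{product}
\end{equation}

\section{Computational Complexity}

\subsection{Smoothed Standard Protocol}\label{SMOOTH}

Let $h=2^{-b}$, and call the multiples of $h$ \emph{grid points}. Let $L$ be a positive integer such that $\sigma=Lh$ lies in $[\varepsilon/50,\varepsilon/40]$. To announce an expectation $u\in[0,1]$, an agent rounds $u$ to a grid point and adds $jh$, where each integer $j$ with $|j|<L$ has probability $(L-|j|)/L^{2}$. We treat two rounding rules at once, with a parameter $\rho$ recording which is in use.

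\begin{itemize}
\item \emph{Nearest rounding} picks the closest grid point, with any fixed rule for ties. Here $\rho=h$.
\item \emph{Random rounding} picks one of the two adjacent grid points, with probabilities chosen to make the mean $u$. Here $\rho=0$.
\end{itemize}

Let $p(m\mid u)$ be the probability of announcing $m$. Then $p(m\mid u)\leq1/L$, and the message is always within $\sigma$ of $u$. There are $1/h+2L-1\leq2L/\sigma$ possible messages. Furthermore,
\begin{equation}
\sum_{m}|p(m\mid u)-p(m\mid u')|\leq\frac{2}{\sigma}\bigl(|u-u'|+\rho\bigr). \label{lip}
\end{equation}
To see this, note that shifting the triangular distribution by one grid step changes $2L$ probabilities by $1/L^{2}$ each, for a total of $2h/\sigma$. Nearest rounding increases $|u-u'|$ by at most $h$, while random rounding interpolates $p(\cdot\mid u)$ linearly between grid points.

For completeness we recall why the protocol produces agreement. The argument is Aaronson's, and it works for either rounding rule.

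\begin{theorem}[\cite{aaronson}]\label{agree}
For all $f,\D$, Bayesians following this protocol $(\varepsilon,\delta)$-agree at some step $t<2/(\delta\varepsilon^{2})$.
\end{theorem}

\begin{proof}
Let $C_{t}=\EX[f\mid M_{t}]$. The expectation of the agent who sends $m_{t}$ is unchanged by sending it, and lies within $\sigma$ of $m_{t}$. Its conditional mean given $M_{t}$ is $C_{t}$, so the two differ by at most $2\sigma$. Applying this to $m_{t}$ and $m_{t+1}$ gives $|E_{A,t}-E_{B,t}|\leq|C_{t+1}-C_{t}|+4\sigma$ for $t\geq1$. Since $C_{t}$ is a martingale in $[0,1]$, its expected squared increments sum to at most $1/4$. By Markov's inequality,
\[
\sum_{t\geq1}\Pr\bigl[|E_{A,t}-E_{B,t}|>\varepsilon\bigr]\leq\frac{1}{4(\varepsilon-4\sigma)^{2}}<\frac{1}{\varepsilon^{2}}.
\]
So one of the first $\lceil1/(\delta\varepsilon^{2})\rceil$ terms is below $\delta$.
\end{proof}

\subsection{Simulating the Smoothed Protocol}\label{SIM}

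What do the Bayesians have to compute? Fix a sequence of messages, which we leave out of the notation. Given $(x,y)$, the probability of $M_{t}$ is $\alpha_{t}(x)\beta_{t}(y)$, where
\[
\alpha_{t}(x)=\prod_{\text{odd }s\leq t}p\bigl(m_{s}\mid E_{A,s-1}(x)\bigr),\qquad
\beta_{t}(y)=\prod_{\text{even }s\leq t}p\bigl(m_{s}\mid E_{B,s-1}(y)\bigr).
\]
Bayes' rule then says that
\[
E_{A,t}(x)=\frac{\EX[\beta_{t}(y)f(x,y)\mid x]}{\EX[\beta_{t}(y)\mid x]},\qquad
E_{B,t}(y)=\frac{\EX[\alpha_{t}(x)f(x,y)\mid y]}{\EX[\alpha_{t}(x)\mid y]},
\]
with expectations over $\D$. Here and below we set $0/0=0$, so that the formulas make sense for every message sequence. The bounded agents replace these expectations by sample averages, in two phases.

\textbf{(I) Sampling.} An \emph{Alice node} carries a label $x'$, and its $K$ children are Bob nodes labeled by independent samples from $\D(\cdot\mid x')$. A \emph{Bob node} carries a label $y'$, and its $K$ children are Alice nodes labeled by independent samples from $\D(\cdot\mid y')$. Alice privately grows a tree of height $R$ from an Alice node labeled $x$. Bob does the same from a Bob node labeled $y$.

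\textbf{(II) Conversation.} At an Alice node $v$ with label $x'$, whose children $w_{1},\ldots,w_{K}$ have labels $y_{1},\ldots,y_{K}$, define
\[
\ha_{t}(v)=\prod_{\text{odd }s\leq t}p\bigl(m_{s}\mid\hE_{A,s-1}(v)\bigr),\qquad
\hE_{A,t}(v)=\frac{\sum_{i}\hb_{t}(w_{i})f(x',y_{i})}{\sum_{i}\hb_{t}(w_{i})}.
\]
Define $\hb_{t}$ and $\hE_{B,t}$ at Bob nodes symmetrically, using even $s$. By induction, $\ha_{t}$ and $\hb_{t}$ look at most $t$ levels down the tree, and the estimates at step $t$ look at most $t+1$ levels down. So height $R$ suffices for $R$ messages. The sender of $m_{t+1}$ draws it from $p(\cdot\mid u)$, where $u$ is the step-$t$ estimate at its own root.

This is the procedure of \cite[Section 4.2]{aaronson}. For $K\geq2$, each agent makes $O(K^{R})$ subroutine calls in the worst case. The arithmetic also takes $O(K^{R})$ operations, since a node at depth $k$ needs at most $R-k$ estimates.

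\subsection{Analysis}\label{ANALYSIS}

From now on, hatted quantities without an argument are evaluated at the roots, and unhatted ones at the true inputs. Expectations are over $(x,y)$ and the two trees, \emph{with the message sequence held fixed}. Given the inputs and the trees, the Bayesians produce $M_{t}$ with probability $\alpha_{t}\beta_{t}$, and the bounded agents produce it with probability $\ha_{t}\hb_{t}$. In view of (\ref{product}), the quantity to track is
\[
d_{t}=\sum_{M_{t}}\EX\Bigl[\,|\ha_{t}-\alpha_{t}|\,\beta_{t}+\alpha_{t}\,|\hb_{t}-\beta_{t}|\,\Bigr].
\]
We first bound the error in one agent's expectation by the error in the other agent's likelihood.

\begin{lemma}\label{cancel}
For every $t<R$ and every $M_{t}$,
\[
\EX\bigl[\alpha_{t}\beta_{t}\,|\hE_{A,t}-E_{A,t}|\bigr]\leq2\EX\bigl[\alpha_{t}\,|\hb_{t}-\beta_{t}|\bigr]+\frac{L^{-t}}{\sqrt{K}}.
\]
The same holds with the roles of Alice and Bob exchanged.
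\end{lemma}

\begin{proof}
We prove this conditioned on $x$, so that $\alpha_{t}$ is a constant. Let the children $w_{i}$ of Alice's root have labels $y_{i}$, and put
\begin{align*}
H&=\alpha_{t}\EX[\beta_{t}], & \widehat{H}&=\frac{\alpha_{t}}{K}\sum_{i}\hb_{t}(w_{i}),\\
F&=\alpha_{t}\EX[\beta_{t}f], & \widehat{F}&=\frac{\alpha_{t}}{K}\sum_{i}\hb_{t}(w_{i})f(x,y_{i}).
\end{align*}
Given $x$, Alice's tree is independent of $y$, so the left side of the lemma equals $\EX[H\,|\hE_{A,t}-E_{A,t}|]$. We have $F=HE_{A,t}$ and $\widehat{F}=\widehat{H}\hE_{A,t}$, even when a denominator vanishes. Since $\hE_{A,t}\in[0,1]$, it follows that
\[
H\,|\hE_{A,t}-E_{A,t}|=\bigl|(\widehat{F}-F)-\hE_{A,t}(\widehat{H}-H)\bigr|\leq|\widehat{F}-F|+|\widehat{H}-H|.
\]

Now, each $w_{i}$ and the $t$ levels below it are generated exactly as Bob's root and the $t$ levels below that. So $(y_{i},\hb_{t}(w_{i}))$ has the same distribution as $(y,\hb_{t})$. Replacing every $\hb_{t}(w_{i})$ by $\beta_{t}(y_{i})$ therefore moves $\widehat{F}$ by an expected distance of at most $\EX[\alpha_{t}|\hb_{t}-\beta_{t}|]$. After the replacement we have an average of $K$ independent samples of a $[0,L^{-t}]$ variable with mean $F$. Hence
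\[
\EX|\widehat{F}-F|\leq\EX\bigl[\alpha_{t}\,|\hb_{t}-\beta_{t}|\bigr]+\frac{L^{-t}}{2\sqrt{K}}.
\]
Dropping the factor $f$ gives the same bound for $\EX|\widehat{H}-H|$, and we add the two. The argument for Bob is identical.
\end{proof}

Summing over message sequences now gives the simulation theorem.

\begin{theorem}\label{main}
For all $f,\D,R,K$, every referee has bias at most
\[
\left(\frac{7}{\sigma}\right)^{R}\left(\frac{1}{\sqrt{K}}+\rho\right).
\]
In particular, the bias is at most $\zeta$ whenever $K\geq4(7/\sigma)^{2R}/\zeta^{2}$ and the protocol uses either
\begin{enumerate}
\item[(i)] nearest rounding, with $b\geq R\log_{2}(7/\sigma)+\log_{2}(2/\zeta)$; or
\item[(ii)] random rounding, with any $b$ for which the protocol is defined.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t<R$, and say Alice sends $m_{t+1}=m$; the other case is symmetric. Then $\beta$ and $\hb$ do not change, while $\alpha_{t+1}=\alpha_{t}\,p(m\mid E_{A,t})$ and
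\[
|\ha_{t+1}-\alpha_{t+1}|\leq|\ha_{t}-\alpha_{t}|\,p(m\mid\hE_{A,t})+\alpha_{t}\,\bigl|p(m\mid\hE_{A,t})-p(m\mid E_{A,t})\bigr|.
\]
Summing over $m$ and using (\ref{lip}),
\begin{align*}
d_{t+1}&\leq d_{t}+\frac{2}{\sigma}\sum_{M_{t}}\EX\Bigl[\alpha_{t}\beta_{t}\bigl(|\hE_{A,t}-E_{A,t}|+\rho\bigr)\Bigr]\\
&\leq d_{t}+\frac{2}{\sigma}\left(2d_{t}+\frac{(2/\sigma)^{t}}{\sqrt{K}}+\rho\right).
\end{align*}
The second line follows from Lemma \ref{cancel}, since there are at most $(2L/\sigma)^{t}$ sequences $M_{t}$ and $\sum_{M_{t}}\alpha_{t}\beta_{t}=1$. As $d_{0}=0$ and $1+6/\sigma\leq7/\sigma$, induction yields $d_{t}\leq(7/\sigma)^{t}(1/\sqrt{K}+\rho)$.

Finally, for any referee $\Phi$, inequality (\ref{product}) gives
\[
\Pr_{\mathcal{B}}[\Phi=1]-\Pr_{\mathcal{W}}[\Phi=1]=\sum_{M_{R}}\EX\bigl[\Phi\cdot(\alpha_{R}\beta_{R}-\ha_{R}\hb_{R})\bigr]\leq d_{R}.
\]
Applying this to $1-\Phi$ bounds the opposite difference.
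\end{proof}

For every $R\geq2$, our threshold for $K$ is below $(11/\sigma)^{R^{2}}/\zeta^{2}$, so Aaronson's bound follows.\footnote{For $R=1$ the threshold is $196/(\sigma\zeta)^{2}$, which is below the explicit value of $K$ at the end of his proof.} Taking $R<2/(\delta\varepsilon^{2})$ as in Theorem \ref{agree}, the number of subroutine calls is
\[
O(K^{R})=\exp\left(O\left(\frac{\ln(2/\varepsilon)}{\delta^{2}\varepsilon^{4}}+\frac{\ln(1/\zeta)}{\delta\varepsilon^{2}}\right)\right),
\]
whatever the value of $n$.

\subsection{Why the Rounding Matters}\label{ROUND}

Is the large $b$ in case (i) an artifact of our proof? It is not. Nearest rounding lets a Bayesian turn an undetectably small feature of the prior into a full grid step. Each later message can then amplify that step by a factor of order $1/\sigma$.

\begin{proposition}\label{counter}
Suppose the protocol uses nearest rounding, with $\sigma\leq1/200$, $R\geq2$ and $L\leq(20\sigma)^{1-R}$. Then for every $Q$, no procedure making at most $Q$ subroutine calls achieves bias at most $1/4$ for all $f,\D$ and all referees.
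\end{proposition}

For $\zeta=1/4$, the choice $b=\lceil\log_{2}(R/(\zeta\sigma))\rceil+2$ gives $L<32R$. So if $\sigma\leq2^{-11}$, that choice fails for every $R\geq2$. More generally, for $\sigma\leq1/200$, nearest rounding needs $b=\Omega(R\log(1/\sigma))$.

\medskip
\begin{proof}
Let $x,y\in\{-1,1\}$ and $f(x,y)=c+xy/4$, where $c=(1+h)/2$ is midway between two grid points. Under the prior $\D_{\eta}$ the bits are independent, $x$ is uniform, and $y$ has mean $\eta$. Fix $0<\eta<h$. We claim that with probability at least $2/3$, the Bayesians' transcript \emph{reveals} a bit, meaning that it leaves only one value of that bit possible.

The proposition follows from the claim. Let $\Phi$ accept if $M_{R}$, interpreted under $\D_{\eta}$, reveals a bit and is consistent with $(x,y)$. Negating both bits preserves $f$ and turns $\D_{\eta}$ into $\D_{-\eta}$, so the same transcript reveals the opposite value under $\D_{-\eta}$. Thus $\Phi$ accepts Bayesians with probability at least $2/3$ under $\D_{\eta}$, and never under $\D_{-\eta}$. But the inputs and subroutine answers for the two priors can be coupled to coincide except with probability $(Q+1)\eta$. Once this is below $1/6$, the bias exceeds $1/4$ for one of the priors.

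To prove the claim, note that the bits stay independent given the messages. Let $\ell_{t}$ be the log-odds, given $M_{t}$, of the bit held by the sender of $m_{t}$. Let $\ell_{-1}$ and $\ell_{0}$ be the prior log-odds of $x$ and $y$. Until a bit is revealed, the sender of $m_{t+1}$ has expectation $c\pm s$ according to its bit, where $s=\tanh(|\ell_{t}|/2)/4$. Call the two rounded values the \emph{centers}. We use two observations.

\begin{enumerate}
\item[(a)] The centers are at least $s$ apart. For if $s>0$, they lie on opposite sides of $c$, each at distance at least $\max\{h/2,s-h/2\}\geq s/2$.
\item[(b)] If the distances from $m_{t+1}$ to the two centers differ by $\lambda\sigma$, then $|\ell_{t+1}-\ell_{t-1}|\geq\lambda$. For the likelihood at distance $r\sigma$ is proportional to $\max\{1-r,0\}$, and $\ln(1-r)$ has slope at most $-1$.
\end{enumerate}

The first centers are $c\pm h/2$, so $|\ell_{1}|\geq1/L$ by (b). For $1\leq j\leq R$ put $\tau_{j}=(20\sigma)^{R-j}$, and let $G_{j}$ be the event that $|\ell_{t}|\geq\tau_{j}$ for some $t\leq j$. Then $G_{j}$ is certain whenever $\tau_{j}\leq1/L$, and in particular for $j=1$.

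Suppose $G_{j}$ holds with $j<R$, and condition on the transcript up to the first such $t$. We may assume no bit has been revealed, since otherwise some log-odds is already infinite. By (a), the next centers are at least $\tanh(\tau_{j}/2)/4\geq\tau_{j}/10=2\sigma\tau_{j+1}$ apart. If $j=R-1$, the two message distributions have disjoint supports, and $m_{t+1}$ reveals a bit. If $j<R-1$, then (b) gives $|\ell_{t+1}-\ell_{t-1}|\geq2\tau_{j+1}$, and hence $G_{j+1}$, unless $m_{t+1}$ falls within $\sigma\tau_{j+1}$ of the midpoint of the centers. That has probability at most $2\tau_{j+1}+1/L$, which is at most $3\tau_{j+1}$ unless $G_{j+1}$ was certain anyway. So the total probability of failure is at most $3(10^{-1}+10^{-2}+\cdots)=1/3$.
\end{proof}

\section{Discussion}\label{OPEN}

The proof of Theorem \ref{main} uses only three things about the protocol: the bound (\ref{lip}), the number of possible messages, and the largest probability of any one message. It never asks whether the agents are approaching agreement. So the same proof applies, with different constants, to any conversation over a finite alphabet whose message distributions are Lipschitz in the speaker's expectation. We end with two questions.

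\begin{itemize}
\item Can the smoothed standard protocol be simulated with $1/(\delta\varepsilon^{2})$ in the exponent, as in the stronger form of Aaronson's conjecture? Our $R^{2}$ comes from a tree of height $R$ whose branching factor is exponential in $R$, so one would like to reuse samples across the tree.
\item Is there an agreement protocol that can be simulated, for constant $\zeta$, with a number of calls polynomial in $1/\varepsilon$ and $1/\delta$? Proposition \ref{counter} exploits one rounding rule, and does not rule this out.
\end{itemize}

\end{document}
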